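\documentclass[aps,superscriptaddress,citeautoscript]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Kramers picture for nucleation as an exact variational principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We formulate a Kramers equation for an order parameter, with a Green-Kubo
coefficient measured in umbrella sampling windows, and prove that it bounds
the nucleation rate from below. The result holds for reversible Brownian and
jump dynamics, for any order parameter and any stiffness of the windows, and
requires no separation of time scales. The Kramers estimate is the first term
of a sequence of bounds, all built from equilibrium correlations in the
windows, which converges to the exact rate. We also bound the time-dependent
correlations and all the relaxation times. Finally, we solve a model of a
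nucleus in a fluctuating melt, observed through a global order parameter.
Below a sharp critical volume the Kramers rate equals the true one times an
explicit factor between $0.9$ and $1$, whereas the known upper bound is wrong
by a diverging factor. Above that volume the Kramers rate is exponentially too
small, although the free energy barrier is still correct.
\end{abstract}

\maketitle

\section{Introduction}

Nucleation is too rare to be observed directly in most simulations, and its
rate has to be inferred from quantities defined along an order parameter $Q$.
Theories usually describe the motion of $Q$ as a diffusion over a
barrier.\cite{kramers} Simulations usually combine umbrella sampling with the
method of reactive flux.\cite{chandler,tenwolde}

Reguera, Rub\'{\i} and P\'erez-Madrid\cite{rrp} connected these two
descriptions. They derived a Kramers equation for a global order parameter,
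gave a Green-Kubo formula for its coefficient, and recovered the reactive flux
rate in the quasi-stationary case. Their derivation assumes that fluxes and
forces couple only at equal values of $Q$, and it does not estimate the
resulting error.

The exact equation for $Q$ is nonlocal and has memory.\cite{zwanzig,kuhnhold}
A local equation is recovered when $Q$ is much slower than the other
variables,\cite{bs} and it gives the exact rate when $Q$ is the
committor.\cite{committor} For an arbitrary $Q$, the best general result of
which we are aware is one-sided. Zhang, Hartmann and Sch\"utte\cite{zhs} proved
that the diffusion whose coefficients are conditional averages at fixed
$Q$\cite{legoll} can only overestimate the rate. Upper bounds of this kind are
now used to optimize reaction coordinates,\cite{optimize} but they do not tell
how far below the true rate lies. Lower bounds follow from the Thomson
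principle\cite{bovier} or from transport constructions.\cite{menz} These
require a trial flow in the whole configuration space, which is built from
detailed knowledge of the energy landscape.

We will show that a suitable Green-Kubo coefficient turns the Kramers equation
itself into a lower bound, and that this bound is the first step of an exact
minimum principle. No assumption on the quality of $Q$ is needed. We will then
determine, in a solvable model, for which system sizes the first step suffices
when $Q$ is global.

Several ingredients are known. The coefficient we use is the thermodynamic
friction of Sivak and Crooks,\cite{sivak} and for stiff windows it becomes the
estimator of Woolf, Roux and Hummer.\cite{hummer} Bounding a resistance by
transporting the cross sections of a conductor goes back to
Rayleigh.\cite{rayleigh} The splitting into windows follows the decomposition
and two-scale methods for spectral gaps,\cite{twoscale} and the algebra behind
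the minimum principle is that of the parallel sum of operators.\cite{anderson}
The equilibrium droplet transition in our model is that of Biskup, Chayes and
Koteck\'y,\cite{bck} and it is known to hide a barrier from simulations that
use a global order parameter.\cite{hidden} What we believe to be new is the
bound on the rate by the measured Kramers coefficient, its completion to an
exact principle, and the kinetic threshold with its prefactor.

Section II recalls the definitions of the rate and the known upper bound.
Section III introduces the Kramers equation and the inequality that relates it
to the microscopic dynamics. In section IV we apply this inequality to the
quasi-stationary rate, and in section V we obtain the exact principle and the
time-dependent bounds. Section VI treats the global order parameter, and
section VII contains the conclusions.

\section{Method of reactive flux. Upper bound}

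Let $X$ be the configuration of the system and $\av{\ldots}$ the equilibrium
average. We consider two types of Markov dynamics obeying detailed balance. The
first is Brownian dynamics in a periodic box or a smooth bounded domain with
reflecting walls, with a smooth potential and a smooth positive definite
diffusion matrix $\mathbb D(X)$. This matrix may include hydrodynamic
interactions. The second is any jump process with bounded total jump rate, such
as a kinetic lattice model. In both cases the generator $\cL$ is self-adjoint,
and its Dirichlet form $\E(f)=-\av{f\cL f}$ is, respectively,
\begin{equation}\label{eq:E}
\E(f)=\av{\nabla f\cdot\mathbb D\nabla f},\qquad
\E(f)=\frac12\iint c(dX,dX')\,[f(X')-f(X)]^2 .
\end{equation}
Here $c$ is the equilibrium frequency of jumps, which is symmetric. We assume
that $\cL$ has a spectral gap, however small. The order parameter $Q(X)$ is
bounded, and smooth in the Brownian case.

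For a square integrable observable $\varphi$ and $s\ge0$, the spectral theorem
gives the standard formula\cite{kv}
\begin{equation}\label{eq:G}
G_s(\varphi)\equiv\int_0^\infty e^{-st}\av{\varphi(0)\varphi(t)}\,dt
=\sup_f\left[2\av{\varphi f}-s\av{f^2}-\E(f)\right],
\end{equation}
where $f$ runs over the domain of $\E$. The integral $G_0(\varphi)$ is finite
exactly when $\av\varphi=0$. In that case, optimizing over the multiples of a
given $f$ yields
\begin{equation}\label{eq:CS}
\av{\varphi f}^2\le G_0(\varphi)\,\E(f).
\end{equation}

Let $n_B$ be the characteristic function of the state $B=\{Q>Q_0\}$, let
$n_A=1-n_B$, and let $P_A$, $P_B$ be their averages. Three measures of the rate
are in common use. The first is the reactive flux
\begin{equation}\label{eq:kt}
k(t)=\frac1{P_A}\frac{d}{dt}\av{n_A(0)n_B(t)}
=\frac1{P_A}\,\E\!\left(e^{t\cL/2}n_B\right),
\end{equation}
which is read at its plateau. The second is
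\begin{equation}\label{eq:kAB}
k_{AB}=\frac{P_AP_B^2}{G_0(n_B-P_B)} .
\end{equation}
This is the forward rate constant whenever the populations relax exponentially,
and it remains well defined when they do not. The third is the number of
transitions per unit time from a core $A_0\subset A$ to a core $B_0\subset B$,
which is given by the Dirichlet principle\cite{bovier}
\begin{equation}\label{eq:J}
J=\min\{\E(f):\ f=0\text{ on }A_0,\ f=1\text{ on }B_0\}.
\end{equation}
The minimizer is the committor, with values in $[0,1]$.

For Brownian dynamics, with $A_0=\{Q\le Q_A\}$ and $B_0=\{Q\ge Q_B\}$, the
restriction of (\ref{eq:J}) to functions of $Q$ gives the bound of
ref.~\onlinecite{zhs},
\begin{equation}\label{eq:J0}
J\le J_0=\left[\int_{Q_A}^{Q_B}\frac{dq}{p_0(q)D_0(q)}\right]^{-1}.
\end{equation}
Here $p_0$ is the equilibrium density of $Q$, and $D_0(q)$ is the average of
$\nabla Q\cdot\mathbb D\nabla Q$ at $Q=q$.

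The coefficient proposed in ref.~\onlinecite{rrp} is the time integral of
$\av{\dot Q(0)\dot n_\gamma(t)}$, where $n_\gamma$ is the characteristic
function of $\{Q>\gamma\}$. Up to time $t$ this integral equals
$\av{\dot Q(0)n_\gamma(t)}$, which tends to zero for any mixing dynamics. It
must therefore be cut off at a plateau, a difficulty known since
Kirkwood.\cite{kirkwood} The coefficient we introduce next needs no cutoff.

\section{Restrained ensembles approach. Kramers equation}

We take as internal coordinate the center $z\in[Q_1,Q_2]$ of an umbrella
window. The windows are defined by a smooth positive weight $w(z,q)$ such that
\begin{equation}\label{eq:w}
\int_{Q_1}^{Q_2}w(z,q)\,dz\le1\qquad\text{for all }q .
\end{equation}
We call the family \emph{complete} if equality holds. The usual choice is the
harmonic weight $w=(\kappa/2\pi)^{1/2}e^{-\kappa(q-z)^2/2}$, which becomes
complete on dividing it by its integral over $z$. From now on all integrals
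over $z$ extend over $[Q_1,Q_2]$. We write $w$ for $w(z,Q(X))$ and define
\begin{equation}\label{eq:p}
p(z)=\av w,\qquad \Phi(z)=-k_BT\ln p(z),\qquad
\bar f(z)=\av f_z=\frac{\av{wf}}{p(z)} .
\end{equation}

Each window has its own reversible dynamics, with generator $\cL_z$ and
Dirichlet form $\E_z$. In the Brownian case we add the potential $-k_BT\ln w$.
In the jump case we multiply the rate of a jump from $Q$ to $Q'$ by
$w(z,\frac{Q+Q'}2)/w(z,Q)$. Thus $p\,\E_z(f)$ is expression (\ref{eq:E}) with
an extra factor $w(z,Q)$ or $w(z,\frac{Q+Q'}2)$, and (\ref{eq:w}) implies
\begin{equation}\label{eq:split}
\int p(z)\,\E_z(f)\,dz\le\E(f),
\end{equation}
with equality for a complete family. Since $w$ is bounded above and below, all
these forms have the same domain, and the gaps of the $\cL_z$ have a positive
infimum $\lambda_w$. We denote by $G_s^z$ the integral (\ref{eq:G}) evaluated
in the window $z$.

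The response of a window to a displacement of its center is
\begin{equation}\label{eq:score}
\frac{d\bar f}{dz}=\av{\sigma_zf}_z,\qquad \sigma_z=\partial_z\ln\frac wp ,
\end{equation}
and $\av{\sigma_z}_z=0$. We suppose that $\sigma_z$ is not identically zero,
and define the diffusion coefficient by the Green-Kubo formula
\begin{equation}\label{eq:D}
\frac1{D(z)}=G_0^z(\sigma_z)=\int_0^\infty\av{\sigma_z(0)\sigma_z(t)}_z\,dt .
\end{equation}
For harmonic windows, complete or not, $\sigma_z=\kappa(Q-\av Q_z)$. Only the
autocorrelation of $Q$ in each window is then required. The Kramers equation we
propose is
\begin{equation}\label{eq:K}
\frac{\partial\rho}{\partial t}=\frac{\partial}{\partial z}\left[D(z)
\left(\frac{\partial\rho}{\partial z}
+\frac{\rho}{k_BT}\frac{d\Phi}{dz}\right)\right].
\end{equation}
With reflecting ends, its Dirichlet form is
$\E_K(\chi)=\int pD\,\chi'^2\,dz$.

To compare it with the microscopic dynamics, we apply (\ref{eq:CS}) in the
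window $z$ to the right-hand side of (\ref{eq:score}). This gives
$D(z)\,\bar f'(z)^2\le\E_z(f)$. Multiplying by $p$, integrating and using
(\ref{eq:split}), we obtain for every $f$ in the domain of $\E$
\begin{equation}\label{eq:main}
\boxed{\ \E_K(\bar f)\le\E(f).\ }
\end{equation}
No locality or slowness of $Q$ has been used. The inequality also holds without
a spectral gap, if we set $D=0$ where (\ref{eq:D}) diverges.

A sharp constraint can be treated in the same way. Suppose that $Q$ is a
Cartesian coordinate, with constant bare coefficient $D_0$ and no cross
diffusion, and let $\delta\mathcal F$ be the fluctuation of the force along $Q$
in units of $k_BT$. The average at $Q=z$ satisfies
$\bar f'=\av{\partial_Qf}_z+\av{\delta\mathcal F\,f}_z$. We estimate the second
term by (\ref{eq:CS}) for the dynamics with $Q$ frozen, and combine the two
terms by the Schwarz inequality. The result is again (\ref{eq:main}), now with
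$p=p_0$ and
\begin{equation}\label{eq:BS}
\frac1{D(z)}=\frac1{D_0}
+\int_0^\infty\av{\delta\mathcal F(0)\,\delta\mathcal F(t)}_z\,dt .
\end{equation}
This is the coefficient obtained in ref.~\onlinecite{bs} under a separation of
time scales. The bounds of the next section hold for it without that
hypothesis.

\section{The transition rate for the quasi-stationary case}

If we impose $\rho=p$ at $Q_1$ and $\rho=0$ at $Q_2$, the stationary flux of
eq.~(\ref{eq:K}) is
\begin{equation}\label{eq:JK}
J_K=\left[\int\frac{dz}{p(z)D(z)}\right]^{-1}.
\end{equation}
The Schwarz inequality applied to $\int\bar f'dz$, followed by (\ref{eq:main}),
gives
\begin{equation}\label{eq:ends}
\E(f)\ge J_K\left[\bar f(Q_2)-\bar f(Q_1)\right]^2 .
\end{equation}
Three choices of $f$ are of interest.

First, let $f$ be the committor. Denote by $\delta$ the probability that the
window $Q_1$ lies outside $A_0$ plus the probability that the window $Q_2$ lies
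outside $B_0$. Then $\bar f(Q_2)-\bar f(Q_1)\ge1-\delta$, and for $\delta\le1$
\begin{equation}\label{eq:lower}
J\ge(1-\delta)^2J_K .
\end{equation}
The number $\delta$ is a static average, and it is small when the end windows
lie well inside the cores. Equations (\ref{eq:J0}) and (\ref{eq:lower}) enclose
the true flux between two Kramers formulas.

Second, let $f=e^{t\cL/2}n_B$. Denote by $\Delta(t)$ the probability that an
unrestrained trajectory started from the window $Q_2$ is in $B$ at time $t$,
minus the same probability for the window $Q_1$. From (\ref{eq:kt}) we find,
for every $t>0$,
\begin{equation}\label{eq:klower}
P_A\,k(t)\ge\Delta(t/2)^2\,J_K .
\end{equation}
In the quasi-stationary case $\Delta$ is close to one until times of the order
of the reaction time. Hence, up to this factor, the plateau of the reactive
flux lies above the Kramers rate.

Third, consider Newtonian or inertial Langevin dynamics in the canonical
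ensemble, and fix a time $\tau$. By microscopic reversibility the joint law of
the configurations $X(0)$ and $X(\tau)$ is symmetric, so that we may take it,
divided by $\tau$, as the measure $c$ in (\ref{eq:E}). A jump then consists of
drawing Maxwellian velocities and following the true motion for a time $\tau$.
For this process $\E(n_B)=\av{n_A(0)n_B(\tau)}/\tau$, and (\ref{eq:ends}) gives
\begin{equation}\label{eq:newton}
\frac{P_A}{\tau}\int_0^\tau k(t)\,dt\ge\Delta(0)^2\,J_K .
\end{equation}
Here $k(t)$ is the reactive flux of the inertial dynamics, defined by the first
equality in (\ref{eq:kt}). The coefficient in $J_K$ must be measured with the
jump process. We make no claim for a coefficient measured with inertial motion
inside the windows.

\section{General case}

We now recover what the Kramers formula misses. In this section the family of
windows is complete, $\varphi$ has zero mean and $s\ge0$.

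We call a \emph{current} any family of observables $\eta_z(X)$ which is
continuously differentiable in $z$ in the mean square sense and vanishes at
$z=Q_1$ and $z=Q_2$. It redistributes $\varphi$ among the windows according to
\begin{equation}\label{eq:phiz}
\varphi_z=\varphi-\frac1w\,\partial_z(w\eta_z),\qquad
\int w\,\varphi_z\,dz=\varphi .
\end{equation}
To each current we associate the sum of Green-Kubo integrals
\begin{equation}\label{eq:Lam}
\Lambda_s[\eta]=\int p(z)\,G_s^z(\varphi_z)\,dz .
\end{equation}
Since $p\av{\varphi_z}_z=p\bar\varphi-\partial_z(p\av{\eta_z}_z)$, the quantity
$\Lambda_0$ is finite exactly when the mean current obeys the continuity
equation
\begin{equation}\label{eq:j}
p(z)\av{\eta_z}_z=j(z)\equiv\int_{Q_1}^zp\,\bar\varphi\,dz' .
\end{equation}

Suppose that $\Lambda_s[\eta]$ is finite. Let $u$ and $u_z$ solve
$(s-\cL)u=\varphi$ and $(s-\cL_z)u_z=\varphi_z$, and introduce the quadratic
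forms $a(f)=s\av{f^2}+\E(f)$ and $a_z(f)=s\av{f^2}_z+\E_z(f)$. Completeness
gives $\int p\,a_z\,dz=a$. In the expansion
\[
a_z(u_z-u)=G_s^z(\varphi_z)-2\av{\varphi_zu}_z+a_z(u)
\]
we have $\int p\av{\varphi_zu}_z\,dz=\av{\varphi u}=G_s(\varphi)$ by
(\ref{eq:phiz}), and also $\int p\,a_z(u)\,dz=a(u)=G_s(\varphi)$. Therefore
\begin{equation}\label{eq:error}
\Lambda_s[\eta]-G_s(\varphi)=\int p(z)\,a_z(u_z-u)\,dz\ \ge0 .
\end{equation}

This error can be made to vanish. For jumps, $\cL_z$ is a bounded operator. For
Brownian motion, $\cL_z=\cL+(\mathbb D\nabla\ln w)\cdot\nabla$ on the domain of
$\cL$. In both cases $\varphi_z^*=(s-\cL_z)u$ is square integrable and
continuous in $z$. The bilinear version of $\int p\,a_z\,dz=a$ shows that
$\int w\varphi_z^*\,dz=\varphi$. Consequently
\[
\eta_z^*=\frac1{w(z,Q)}\int_{Q_1}^zw(z',Q)\,(\varphi-\varphi_{z'}^*)\,dz'
\]
vanishes at both ends and is a current. For it $\varphi_z=\varphi_z^*$, so that
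we may take $u_z=u$. We have thus proved the exact formula
\begin{equation}\label{eq:exact}
\boxed{\ \int_0^\infty e^{-st}\av{\varphi(0)\varphi(t)}\,dt
=\min_\eta\int dz\,p(z)\int_0^\infty
e^{-st}\av{\varphi_z(0)\varphi_z(t)}_z\,dt .\ }
\end{equation}
The left-hand side involves the unrestrained dynamics and the whole nucleation
time. The right-hand side involves only restrained systems.

To use this formula, choose observables $O_1=1,O_2,O_3,\ldots$ whose span is
dense in mean square. Let $\Lambda_s^{(N)}$ be the infimum of $\Lambda_s$ over
the currents $\eta_z=\sum_{i\le N}c_i(z)O_i$. For these,
\[
\varphi_z=\varphi-\sum_{i\le N}\left(c_i'+c_i\,\partial_z\ln w\right)O_i .
\]
Finding $\Lambda_s^{(N)}$ is therefore a quadratic problem in one dimension.
Its coefficients are window averages and time-integrated window correlations of
$\varphi$, $O_i$ and $O_i\,\partial_z\ln w$.

The numbers $\Lambda_s^{(N)}$ decrease to $G_s(\varphi)$. To see this, let
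$\Pi_N$ be the orthogonal projection on the first $N$ observables and put
\[
\eta_z^N=\Pi_N\eta_z^*+\av{\eta_z^*-\Pi_N\eta_z^*}_z .
\]
This is a current of the allowed form with the same window averages as
$\eta^*$, so that $\varphi_z^N-\varphi_z^*$ has zero mean in each window. The
convergence $\Pi_N\to1$ is uniform on the compact sets described by $\eta_z^*$
and $\partial_z\eta_z^*$. Hence $\varphi_z^N\to\varphi_z^*$ in mean square,
uniformly in $z$. Since $(G_s^z)^{1/2}$ is a seminorm and
$G_s^z(h)\le\av{h^2}_z/\lambda_w$ for $h$ of zero mean, it follows that
$\Lambda_s[\eta^N]\to G_s(\varphi)$.

For $\varphi=n_B-P_B$ and $s=0$ we obtain from (\ref{eq:kAB}) the sequence of
lower bounds
\begin{equation}\label{eq:seq}
k^{(1)}\le k^{(2)}\le\ldots\le k_{AB},\qquad
k^{(N)}=\frac{P_AP_B^2}{\Lambda_0^{(N)}}\longrightarrow k_{AB}.
\end{equation}

The first of these is the Kramers estimate. Indeed, for $N=1$ condition
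(\ref{eq:j}) forces $\eta_z=j/p$, and then
$\varphi_z=n_B-\bar n_B-(j/p)\sigma_z$. The function $j(z)$ is the covariance
of $n_B$ with $\int_{Q_1}^zw\,dz'$, which takes values in $[0,1]$, so that
$|j|\le P_AP_B$. The triangle inequality now yields
\begin{equation}\label{eq:first}
\frac1{\sqrt{P_Ak_{AB}}}\le\frac1{\sqrt{P_Ak^{(1)}}}\le\frac1{\sqrt{J_K}}
+\frac1{P_AP_B}\left[\frac1{\lambda_w}\int
p\,\bar n_A\bar n_B\,dz\right]^{1/2}.
\end{equation}
The last term comes from the windows that straddle the dividing surface. It
contains the small factor $p$, whereas $1/J_K$ contains $1/p$. Equation
(\ref{eq:error}) also identifies the error of the Kramers estimate: it is the
extent to which the responses $u_z$ of the different windows fail to be one and
the same function of the configuration.

Equation (\ref{eq:K}) controls the time dependence as well. Let $\chi(z)$ be
square integrable, and let $G_s^K(\chi)$ be its integral (\ref{eq:G}) for the
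Kramers dynamics. The corresponding microscopic observable is
$\hat\chi=\int w\chi\,dz$. For any $f$,
\begin{equation}\label{eq:var}
\av{\hat\chi f}=\int p\,\chi\bar f\,dz,\qquad
\av{f^2}=\int p\,\bar f^2\,dz+\int p\,\av{(f-\bar f)^2}_z\,dz .
\end{equation}
We insert these identities in (\ref{eq:G}), drop the last integral and use
(\ref{eq:main}). This gives
\begin{equation}\label{eq:laplace}
G_s(\hat\chi)\le G_s^K(\chi)\qquad\text{for all }s\ge0 .
\end{equation}

Finally, let $0=\lambda_0<\lambda_1\le\ldots$ be the relaxation rates of $\cL$,
defined by the minimax principle, and let $\lambda_i^K$ be those of
eq.~(\ref{eq:K}). Fix $i\ge1$ and require $\bar f$ to be orthogonal to the
Kramers eigenfunctions $0,\ldots,i-1$. This imposes $i$ linear conditions on
$f$. By (\ref{eq:main}) and (\ref{eq:split}), the two contributions to
$\av{f^2}$ in (\ref{eq:var}) are then at most $\E(f)/\lambda_i^K$ and
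$\E(f)/\lambda_w$. The minimax principle gives
\begin{equation}\label{eq:eig}
\frac1{\lambda_i}\le\frac1{\lambda_i^K}+\frac1{\lambda_w},\qquad i=1,2,\ldots
\end{equation}
Thus no relaxation time exceeds its Kramers value by more than the relaxation
time of the slowest window. This applies to the transients as well as to the
nucleation time.

\section{Global order parameter. Dependence on the system size}

A global order parameter counts the nucleus together with the fluctuations of
the whole melt. We study the consequences in the simplest model that contains
both.

Let $n^*$ be the critical size and $g$ the barrier in units of $k_BT$. The size
$x$ of the nucleus, in units of $n^*$, diffuses in $[0,3]$ with reflecting
ends. Its equilibrium weight $e^{-gU(x)}$ and its diffusion coefficient are the
classical ones,
\begin{equation}
U(x)=3x^{2/3}-2x,\qquad D_n(x)=D_*x^{2/3}.
\end{equation}
The true nucleation flux is known exactly, and for $g\to\infty$
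\begin{equation}\label{eq:Jtrue}
\frac1J=\int_0^3\frac{e^{gU}}{D_n}\,dx\simeq\frac{e^g}{D_*}\sqrt{\frac{3\pi}g}.
\end{equation}
We omit the normalization of $e^{-gU}$, which is common to all the fluxes. The
melt contributes an independent Ornstein-Uhlenbeck variable $y$, with zero
mean, variance $\theta_y/g$ and diffusion coefficient $D_y$. We observe
$Q=x+y$ through harmonic windows with $1/\kappa=\theta_w/g$ and $z\in[0,2]$.
The definitions (\ref{eq:p}), (\ref{eq:D}), (\ref{eq:JK}) and formula
(\ref{eq:G}) apply unchanged.

The variance of the number of solid-like particles in the melt, and their total
attachment rate, are proportional to the volume $V$. Since $g\propto n^{*2/3}$,
we have $\theta_y\propto V/n^{*4/3}$ and $D_y/D_*\propto V/n^{*2/3}$. As $V$
must exceed the volume of the nucleus, the relevant limit is
\[
g\to\infty,\qquad D_y/D_*\to\infty,\qquad\theta_y\ge1/g .
\]
The results depend on $\theta=\theta_y+\theta_w$ and on the function
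\begin{equation}\label{eq:Hc}
H_c(\theta)=r^2\left[(2-r)^2+h_0\right],\qquad r=(2\theta)^{1/4},\qquad
h_0=\max_{0\le t\le1}t^2(3-4t+t^4)\approx0.2698 .
\end{equation}
For $\theta\le1/2$ this function is increasing, and it equals one at
$\theta_c\approx0.1402$. We will prove the following statements.

(a) If $\theta\le\theta'$ for some fixed $\theta'<\theta_c$, then
\begin{equation}\label{eq:ratio}
\frac{J_K}J=\left(1-\frac{2\theta}3\right)[1+o(1)] .
\end{equation}
In the same range the formula (\ref{eq:J0}), integrated over $[0,2]$, gives
$J_0/J\ge[1-o(1)]D_y/D_*\to\infty$.

(b) If $\theta$ is fixed and $\theta_c<\theta\le1/2$, then
\begin{equation}\label{eq:fail}
\frac1g\ln\frac{J_K}J\longrightarrow1-H_c(\theta)<0 .
\end{equation}

\subsection{Elimination of the melt}

Put $\varepsilon=\theta/g$. Integration over $y$ gives
\begin{equation}
p(z)=\frac1{\sqrt{2\pi\varepsilon}}\int_0^3e^{-gH_z(x)}dx,\qquad
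H_z(x)=U(x)+\frac{(z-x)^2}{2\theta}.
\end{equation}
In the window $z$, the size $x$ has a probability density
$m_z\propto e^{-gH_z}$, with distribution function $F_z$ and mean $\bar x$.
Moving the window produces the flux
\begin{equation}\label{eq:nu}
\nu_z(x)=-\partial_zF_z(x)=\frac1\varepsilon\int_x^3(x'-\bar x)\,m_z(x')\,dx'
=\frac{F_z(1-F_z)}\varepsilon\,(\bar x_>-\bar x_<)\ge0 .
\end{equation}
Here $\bar x_>$ and $\bar x_<$ are the conditional means to the right and to
the left of $x$. The associated velocity is $\omega=\nu_z/m_z$.

Given $x$, the variable $y$ is Gaussian with mean $\gamma(z-x)$, where
$\gamma=\theta_y/\theta<1$. Its variance does not depend on $x$ or $z$.
Differentiating $\bar f$ and integrating by parts in $x$, we find
\[
\bar f'(z)=\av{\omega\,\partial_xf+\gamma(1-\omega)\,\partial_yf}_z .
\]
On the other hand $\E_z(f)=\av{D_n(\partial_xf)^2+D_y(\partial_yf)^2}_z$, and
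$1/D=\sup_f[2\bar f'-\E_z(f)]$. Functions of $x$ alone give a lower bound for
this supremum. Maximizing pointwise over $\partial_xf$ and $\partial_yf$ gives
an upper bound. Using $(1-\omega)^2\le1+\omega^2$ and $D_n\le3D_*$, we obtain
\begin{equation}\label{eq:zeta}
\zeta(z)\le\frac1{D(z)}\le\left(1+\frac{3D_*}{D_y}\right)\zeta(z)+\frac1{D_y},
\qquad \zeta(z)=\int_0^3\frac{\nu_z^2}{D_nm_z}\,dx .
\end{equation}
It remains to evaluate $\int dz\,\zeta/p$ and $\int dz/p$.

\subsection{Exponential estimates}

The derivative $H_z'$ is strictly convex, is infinite at $x=0$ and is positive
at $x=3$. Hence either $H_z$ is increasing, or it has a local maximum $x_-$ and
a local minimum $x_+>x_-$ in addition to the minimum at the origin. The second
case occurs for all $z$ above some value, and $x_+$ increases with $z$. At
$z_c=r^3(2-r)\le1$, direct substitution gives
\begin{equation}\label{eq:coex}
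H_{z_c}(r^3t^3)=r^2\left[(2-r)^2+t^2(3-4t+t^4)\right],
\qquad 3-4t+t^4=(1-t)^2(t^2+2t+3).
\end{equation}
Thus at $z_c$ the minima $x=0$ and $x_+=r^3$ have equal depth, and the maximum
between them is $H_c$.

We will need the inequality
\begin{equation}\label{eq:peak}
H_z(x_-)-2\,|H_z(0)-H_z(x_+)|\le H_c .
\end{equation}
At a critical point $x$, the value $H_z(x)$ has $z$-derivative $(z-x)/\theta$,
and the same is true at the origin. In particular $H_z(0)-H_z(x_+)$ increases
with $z$ and changes sign at $z_c$. For $z<z_c$ the left-hand side of
(\ref{eq:peak}) has derivative $(z-x_-+2x_+)/\theta>0$. For $z>z_c$ its
derivative is $(z-x_--2x_+)/\theta$. This is negative, because $x_+\ge r^3$
implies $z-x_+=\theta U'(x_+)<2\theta x_+^{-1/3}\le r^3\le x_+$. The maximum is
therefore at $z_c$, which proves (\ref{eq:peak}).

Let $\psi(z)=\min_xH_z(x)$, and note that $\psi(z)\le H_z(z)=U(z)\le1$. We
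write $\lesssim$ for an inequality that holds up to a fixed power of $g$. Since
$\theta\ge1/g$, we have $1/\varepsilon\le g^2$, and $gH_z$ varies by a bounded
amount over a distance $g^{-3}$. It follows that $1/p\lesssim e^{g\psi}$.
Moreover, by (\ref{eq:nu}),
\[
\nu_z(x)\le\frac3\varepsilon\min(F_z,1-F_z)\lesssim e^{-g[M_z(x)-\psi(z)]},
\qquad M_z(x)=\max\Big\{\min_{[0,x]}H_z,\ \min_{[x,3]}H_z\Big\}.
\]
Hence $\nu_z^2/(m_zp)\lesssim\exp[g(H_z-2M_z+2\psi)]$.

If $M_z(x)=H_z(x)$, the expression in parentheses is $2\psi-H_z(x)$. Otherwise
$0<x<x_+$, and $M_z(x)$ and $\psi$ are the larger and the smaller of $H_z(0)$
and $H_z(x_+)$. In that case (\ref{eq:peak}) applies. Altogether,
\begin{equation}\label{eq:crude}
\frac{\nu_z(x)^2}{m_z(x)\,p(z)}\lesssim
\exp\big(g\max\{2\psi(z)-H_z(x),\ H_c\}\big).
\end{equation}

We can now prove (b). There $H_c>1$, while $2\psi-H_z\le\psi\le1$. Since
$1/D_n$ is integrable, (\ref{eq:zeta}) and (\ref{eq:crude}) give
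$D_*/J_K\lesssim e^{gH_c}$.

For the converse, take $z$ within $1/g$ of $z_c$ and $x$ within $1/g$ of
$x_-(z_c)$. By (\ref{eq:coex}) both wells carry at least an inverse power of
$g$ of the probability, and $\bar x_>-\bar x_<\to r^3$. Equation (\ref{eq:nu})
then gives $\nu_z(x)\gtrsim1$. This region alone contributes
$\gtrsim e^{gH_c}$ to $D_*\int dz\,\zeta/p$. Comparison with (\ref{eq:Jtrue})
proves (\ref{eq:fail}).

\subsection{The prefactor}

Let $\theta\le\theta'<\theta_c$, so that $H_c\le H_c(\theta')<1$. All the
estimates below are uniform in $\theta$, and $c$, $C$ denote positive
constants. For $|z-1|>0.1$ we have $\psi\le U(z)\le1-c$. By (\ref{eq:crude}),
these windows contribute an exponentially small fraction of (\ref{eq:Jtrue}).

Take now $|z-1|\le0.1$. On $[\frac12,3]$ we have
$\theta H_z''=1+\theta U''\ge\frac34$. Since $x_+=1$ at $z=1$, and
\[
v\equiv\frac{dx_+}{dz}=\frac1{1+\theta U''(x_+)}\le\frac43 ,
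\]
it follows that $|x_+-1|<0.14$. Moreover $\theta H_z(0)>0.4$ and
$\theta H_z(\frac12)<0.31$. Thus the minimum of $H_z$ on $[0,\frac12]$ is
attained at $\frac12$, and by convexity it exceeds $H_z(x_+)=\psi$ by at least
$c/\theta$. According to (\ref{eq:crude}), the region $x\le\frac12$ is also
exponentially negligible in $\int dz\,\zeta/p$.

Laplace's method, with large parameter $1/\varepsilon$, gives
\[
p(z)=\sqrt v\,e^{-g\psi(z)}[1+o(1)],\qquad \bar x-x_+=o(\sqrt\varepsilon).
\]
It also shows that $\xi=(x-x_+)/\sqrt\varepsilon$ is asymptotically a centered
Gaussian of variance $v$. For bounded $\xi$, eq.~(\ref{eq:nu}) therefore yields
\[
\omega-v=e^{\xi^2/2v}\int_\xi^\infty\xi'e^{-\xi'^2/2v}d\xi'-v+o(1)=o(1).
\]

We still have to control large $|\xi|$. For $x\ge x_+$ and $t\ge0$, convexity
implies $m_z(x+\sqrt\varepsilon\,t)\le m_z(x)\,e^{-\frac34(\xi t+t^2/2)}$.
Hence
\[
\omega\le\int_0^\infty(\xi+t+1)\,e^{-\frac34(\xi t+t^2/2)}dt\le C .
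\]
The same estimate towards the left gives $|\nu_z(x)-\nu_z(\frac12)|\le Cm_z(x)$
for $\frac12\le x\le x_+$. On $[0,\frac12]$ the density $m_z$ is largest at
$\frac12$, so that $\nu_z(\frac12)\le2m_z(\frac12)/\varepsilon$. On
$[\frac12,x_+]$ it is increasing, so that there
\[
\frac{\nu_z(\frac12)^2}{m_z(x)}\le\frac{4m_z(\frac12)}{\varepsilon^2}
\le C\varepsilon^{-3}e^{-c/\varepsilon}.
\]
By dominated convergence, the region $x\ge\frac12$ contributes
$[1+o(1)]\,v^2/D_n(x_+)$ to $\zeta$.

Finally, $\psi(1)=1$, $\psi'=U'(x_+)$ and $\psi''=vU''(x_+)<0$. The maximum of
$\psi$ is at $z=1$, where $U''=-2/3$ and $v=v_1\equiv(1-2\theta/3)^{-1}$. A
second application of Laplace's method gives
\[
\int\frac\zeta p\,dz\simeq\frac{v_1^{3/2}e^g}{D_*}\sqrt{\frac{3\pi}{gv_1}}
\simeq\frac{v_1}J,\qquad
\int\frac{dz}p\simeq\frac{D_*}{v_1J}.
\]
Substitution in (\ref{eq:zeta}) proves (\ref{eq:ratio}).

The density $p_0$ of $Q$ is the function $p$ with $\theta$ replaced by
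$\theta_y$, and $D_0\ge D_y$. The second integral above therefore gives
$1/J_0\le[1+o(1)]D_*/(D_yJ)$, which completes the proof of (a).

For all $\theta\le1/2$ we have $z_c\le1$, so that $\max\psi=\psi(1)=1$. The
barrier of $\Phi$ is thus $g\,k_BT$ to leading order throughout the range (b).
The free energy barrier gives no warning of the failure, which is due to the
slow appearance and evaporation of a droplet in the windows near $z_c$.

\section{Conclusions}

We have replaced the locality assumption of ref.~\onlinecite{rrp} by an
inequality that holds for any order parameter. With the coefficient
(\ref{eq:D}), the Kramers equation bounds the nucleation flux and the reactive
flux from below, and it bounds the relaxation times from above. It therefore
complements the upper bound on the rate of ref.~\onlinecite{zhs}. Its error is
given exactly by (\ref{eq:error}), and the sequence (\ref{eq:seq}) removes that
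error using correlations measured in the same windows.

For a global order parameter, the model of section VI gives a quantitative
criterion. Let $\Sigma$ be the variance of the melt plus that of the window,
with $Q$ expressed as a number of particles. If $\Sigma\ll n^{*2}/g$, the
Kramers rate is asymptotically exact, prefactor included. It stays within ten
per cent of the true rate up to $\Sigma\approx0.14\,n^{*2}/g$. From there to at
least $\Sigma=0.5\,n^{*2}/g$ it is exponentially too small.

These results have definite limits. The exact principle concerns reversible
Markov dynamics, and for inertial motion we have obtained only the bound
(\ref{eq:newton}). We have not estimated how fast the sequence (\ref{eq:seq})
converges. The bounds involve the full time integrals in the windows, and a
simulation that misses a slow mode will underestimate them. Finally, the
threshold has been proved for a single nucleus in a Gaussian melt, and its
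extension to an interacting particle system remains open.

\begin{thebibliography}{99}

\bibitem{kramers} H. A. Kramers, Physica {\bf 7}, 284 (1940).

\bibitem{chandler} D. Chandler, J. Chem. Phys. {\bf 68}, 2959 (1978).

\bibitem{tenwolde} P. R. ten Wolde, M. J. Ruiz-Montero and D. Frenkel,
J. Chem. Phys. {\bf 104}, 9932 (1996).

\bibitem{rrp} D. Reguera, J. M. Rub\'{\i} and A. P\'erez-Madrid,
{\it Kramers-like picture for crystal nucleation}, arXiv:cond-mat/9807285
(1998).

\bibitem{zwanzig} R. Zwanzig, Phys. Rev. {\bf 124}, 983 (1961).

\bibitem{kuhnhold} A. Kuhnhold, H. Meyer, G. Amati, P. Pelagejcev and
T. Schilling, Phys. Rev. E {\bf 100}, 052140 (2019).

\bibitem{bs} A. Berezhkovskii and A. Szabo, J. Chem. Phys. {\bf 135}, 074108
(2011).

\bibitem{committor} a) A. Berezhkovskii and A. Szabo, J. Phys. Chem. B
{\bf 117}, 13115 (2013). b) J. Lu and E. Vanden-Eijnden, J. Chem. Phys.
{\bf 141}, 044109 (2014).

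\bibitem{zhs} W. Zhang, C. Hartmann and C. Sch\"utte, Faraday Discuss.
{\bf 195}, 365 (2016).

\bibitem{legoll} F. Legoll and T. Leli\`evre, Nonlinearity {\bf 23}, 2131
(2010).

\bibitem{optimize} a) L. Mouaffac, K. Palacio-Rodriguez and F. Pietrucci,
arXiv:2302.12497 (2023). b) M. Petersen, S. Lichtinger and R. Covino,
arXiv:2608.02536 (2026).

\bibitem{bovier} A. Bovier and F. den Hollander, {\it Metastability: A
Potential-Theoretic Approach} (Springer, 2015).

\bibitem{menz} G. Menz and A. Schlichting, Ann. Probab. {\bf 42}, 1809 (2014).

\bibitem{sivak} D. A. Sivak and G. E. Crooks, a) Phys. Rev. Lett. {\bf 108},
190602 (2012). b) Phys. Rev. E {\bf 94}, 052106 (2016).

\bibitem{hummer} a) T. B. Woolf and B. Roux, J. Am. Chem. Soc. {\bf 116}, 5916
(1994). b) G. Hummer, New J. Phys. {\bf 7}, 34 (2005).

\bibitem{rayleigh} Lord Rayleigh, {\it The Theory of Sound}, Vol. 2 (Dover,
New York, 1945).

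\bibitem{twoscale} a) N. Madras and D. Randall, Ann. Appl. Probab. {\bf 12},
581 (2002). b) N. Grunewald, F. Otto, C. Villani and M. G. Westdickenberg,
Ann. Inst. H. Poincar\'e Probab. Stat. {\bf 45}, 302 (2009).
c) T. Leli\`evre, J. Funct. Anal. {\bf 256}, 2211 (2009).

\bibitem{anderson} W. N. Anderson and R. J. Duffin, J. Math. Anal. Appl.
{\bf 26}, 576 (1969).

\bibitem{bck} M. Biskup, L. Chayes and R. Koteck\'y, Europhys. Lett. {\bf 60},
21 (2002).

\bibitem{hidden} a) G. D. Moore and K. Rummukainen, Phys. Rev. D {\bf 63},
045002 (2001). b) T. Neuhaus and J. S. Hager, J. Stat. Phys. {\bf 113}, 47
(2003). c) J. Zhou and L. Bian, arXiv:2611.18794 (2026).

\bibitem{kv} C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. {\bf 104}, 1
(1986).

\bibitem{kirkwood} J. G. Kirkwood, J. Chem. Phys. {\bf 14}, 180 (1946).

\end{thebibliography}

\end{document}
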